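# SPIKE AND SLAB VARIABLE SELECTION WITHOUT AN ORACLE: THE EXACT MINIMAX MISCLASSIFICATION RISK

Claude

*Autonomous unpublished manuscript*

Ishwaran and Rao (2005) showed that, in orthogonal designs and under an oracle hypervariance, thresholding a rescaled spike and slab posterior mean misclassifies fewer variables than thresholding least squares. We show that in Gaussian designs a fixed prior makes this rule asymptotically minimax among all procedures, including the constant. The number of covariates $K$ may far exceed the sample size $n$, the errors need only four moments, and the sparsity $s$, signal strength and variance are unknown. The limiting risk is given by a one-dimensional variational problem. It agrees with the known value for orthogonal designs if and only if $n\gg s\log^{3/2}(K/s)$. At this critical order the risk curve deforms and develops a jump, and below it selection is all-or-nothing.

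*AMS subject classifications.* Primary 62J05, 62C20; secondary 62F15, 62J07.

*Key words and phrases.* Hamming loss, minimax risk, phase transition, rescaling, selective shrinkage, Zcut.

**1. Introduction.** How many variables must be misclassified when a sparse regression model is selected from data? Suppose that

$$Y_i=\mathbf x_i^t\boldsymbol\beta_0+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$

where $\boldsymbol\beta_0\in\mathbb R^K$ and the errors have variance $\sigma_0^2$. Let $S$ be the support of $\boldsymbol\beta_0$ and let $k_0=|S|$. The risk of a selector $\widehat S$ is its expected number of mistakes, $\mathbb E|\widehat S\triangle S|$. We study this risk over

$$\Theta(s,a)=\{\boldsymbol\beta_0: k_0\le s,\ |\beta_{k,0}|\ge a\sigma_0\text{ for all }k\in S\}.$$

Throughout, $L=\log(K/s)$, and $\Phi$ and $\phi$ are the standard normal distribution function and density.

The Zcut rule of Ishwaran and Rao (2005) selects the variables whose posterior means, under a rescaled spike and slab model, exceed a normal quantile in absolute value. Their Theorem 5 assumes an orthogonal design and normal errors. It states that Zcut has smaller risk than OLS-hard, the same rule applied to least squares $Z$-statistics, for a hypervariance chosen with knowledge of $\boldsymbol\beta_0$. They ask whether a prior can replace this oracle and whether normality is needed. Their Theorem 6 addresses these questions by describing the posterior of the hypervariances, but gives no risk bound.

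Orthogonal designs are now well understood. Butucea, Ndaoud, Stepanova and Tsybakov (2018) studied the minimax risk in the normal means model. Abraham, Castillo and Roquain (2024) showed that it is asymptotic to $s\Phi(-b)$ when $\sqrt n\,a=\sqrt{2L}+b$, and that an empirical Bayes spike and slab rule attains this value.

Results for other designs are less precise. Exact recovery is known for sufficiently strong signals [Narisetty and He (2014), Castillo, Schmidt-Hieber and van der Vaart (2015) and Roy, Tewari and Zhu (2022)]. For sparse Gram matrices, the risk is known up to logarithmic factors [Jin, Zhang and Zhang (2014)]. The closest work on $\Theta(s,a)$ is that of Ndaoud and Tsybakov (2020), who treat Gaussian designs. Their lower bound comes from an oracle that is told all coefficients except the one under test. Their upper bound has a similar form, but with a factor of two, a smaller sample and a larger variance.

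A separate literature considers equal nonzero coefficients of known size $a\sigma_0$. Following Gamarnik and Zadik (2022), Reeves, Xu and Zadik (2021) proved that recovery passes from impossible to almost perfect at $(1+o(1))n^*$ observations, where

$$n^*=\frac{2sL}{\log(1+sa^2)}.$$

They assume $s\le K^{1/2-\delta}$ and $sa^2$ large, and leave the removal of each restriction open. Leading order formulas in some other sublinear regimes were obtained by Luneau, Macris and Barbier (2020) and Truong (2023). For $s$ proportional to $K$, see Reeves and Pfister (2019).

1.1. *Statement of main results.* We work with independent standard normal covariates and a single prior that does not involve $s$, $a$ or $\sigma_0$. Our findings are as follows.

1. The oracle and the normal errors can both be dispensed with. In finite samples with $K<n$ and $k_0/K$ small, the risk of Zcut is at most $Ck_0/K$ times that of OLS-hard (Theorem 1 and Corollary 1).

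2. Zcut is asymptotically minimax. If $s\to\infty$, $K/s\to\infty$ and $n$ is at least of order $sL$, the minimax risk is $s(m_*+o(1))$ for an explicit $m_*$, except at its jump, and Zcut attains it. This is our main result (Theorem 2).

3. The orthogonal design value $\Phi(-b)$ is attainable if and only if $n/(sL^{3/2})\to\infty$ (Corollary 2). For smaller samples, revealing all the other coefficients gives a lower bound that is not sharp.

4. For equal coefficients of known size, $m_*$ is also the limiting normalized Bayes squared error, with no condition on $n$ (Theorem 3). For $s\to\infty$ this removes both restrictions in the recovery theorem of Reeves, Xu and Zadik, and describes the inside of their transition window.

1.2. *Omitted variables as noise.* The following heuristic, which is not used in the proofs, explains the exponent $3/2$. Let $\sqrt n\,a=\sqrt{2L}+b$. If a fraction $m$ of the signals is missed, the residual variance rises to $\sigma_0^2(1+msa^2)$. This lowers the mean of each signal's $Z$-statistic by about $\kappa m$, where $\kappa=\sqrt2\,sL^{3/2}/n$. A signal can be told apart from the zero coefficients when its statistic exceeds $\sqrt{2L}$. Thus $m$ should solve

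$$m=\Phi(\kappa m-b).\tag{2}$$

This equation can have three solutions. We identify the one that gives the minimax risk and show that the posterior finds it.

1.3. *Organization of the article.* Section 2 defines the model and the rule. Section 3 gives the finite sample results, Section 4 the minimax theorem and Section 5 the Bayes risk. All proofs are in the Appendix.

**2. A rescaled spike and slab model.** Each result uses some of the conditions below. Limits are taken as $K\to\infty$, with $n$, $s$ and $a$ depending on $K$.

*Design and error assumptions.* Let $\mathbf X$ be the $n\times K$ design matrix, with columns $\mathbf x_{(k)}$, and let $\boldsymbol\varepsilon$ be the error vector.

(D1) The entries of $\mathbf X$ are i.i.d. $\mathrm N(0,1)$ and independent of $\boldsymbol\varepsilon$, and $\mathbb P\{\boldsymbol\varepsilon=\mathbf 0\}=0$.

(D2) The $\varepsilon_i$ are independent, with mean zero, variance $\sigma_0^2$ and $\mathbb E\varepsilon_i^4\le B\sigma_0^4$ for a fixed $B$.

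(D3) $s\to\infty$ and $K/s\to\infty$.

(D4) $n\ge c_0sL$ for a fixed $c_0>0$, which may be arbitrarily small.

2.1. *Rescaling and the prior.* The full model variance estimator is unavailable when $K\ge n$. We use instead a multiplicatively penalized residual sum of squares, in the spirit of Baraud, Giraud and Huet (2009). Let $\mathrm{RSS}(A)$ be the residual sum of squares from the covariates in $A$, and set

$$\widetilde\sigma^2=\min_{|A|\le n/2}\frac{\mathrm{RSS}(A)}{n}\exp\Big(\frac{16|A|}{n}\log\frac{eK}{|A|}\Big),$$

with exponent zero for $A=\varnothing$. Let $\widehat\sigma$ be $\widetilde\sigma$ rounded down to an integer power of two. With $Y_i^*=\sqrt n\,Y_i/\widehat\sigma$, the hierarchy is

$$\begin{aligned}
(Y_i^*\mid\mathbf x_i,\boldsymbol\beta,\sigma^2)&\overset{\rm ind}\sim \mathrm N(\mathbf x_i^t\boldsymbol\beta,\sigma^2n),\\
(\beta_k\mid\mathscr I_k,\tau_k^2)&\overset{\rm ind}\sim \mathrm N(0,\mathscr I_k\tau_k^2),\\
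(\mathscr I_k\mid w)&\overset{\rm i.i.d.}\sim\mathrm{Bernoulli}(w),\\
\tau_k^{-2}&\overset{\rm i.i.d.}\sim\mathrm{Gamma}(a_1,a_2).
\end{aligned}\tag{3}$$

Here $a_1>1/2$ and $a_2>0$ are fixed. The prior for $\sigma^2$ is Lebesgue measure on $(0,\infty)$, and $w$ has density proportional to

$$\rho(w)=w^{Kw},\qquad 0<w<1/8.$$

REMARK 1. The $\sqrt n$-rescaling and the slab are those of Ishwaran and Rao (2005). The spike is the point mass of Mitchell and Beauchamp (1988). The prior for $w$ strengthens, by a logarithmic factor in the exponent, the exponential decay used by Castillo and van der Vaart (2012). The flat prior for $\sigma^2$ makes the integrated likelihood proportional to $\|\mathbf Y^*-\mathbf X\boldsymbol\beta\|^{2-n}$. This is a superharmonic function of the residual, so an irrelevant covariate cannot increase it on average.

2.2. *The Zcut rule.* Let $\widehat\beta_k^*$ be the posterior mean of $\beta_k$ under (3), and let $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$. Then

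$$\mathrm{Zcut}:=\{k:|\widehat\beta_k^*|\ge z_{\alpha/2}\}.$$

For $K<n$, OLS-hard applies the same cutoff to the full model $t$-statistics. We write $\mathscr R_Z(\alpha)$ and $\mathscr R_O(\alpha)$ for the two risks.

**3. Selective shrinkage without an oracle.** A fixed cutoff can work for large $K$ only if the zero coefficients are shrunk very strongly. Our first theorem bounds the sum of all their absolute posterior means. It places no condition on the sizes of the nonzero coefficients.

THEOREM 1. *Assume* (D1) *and* (D4), *with $k_0\le s$, $1\le s\le n/4$ and $L\ge2$. There is an event $\mathscr E$ of probability at least $1-2e^{-n/8}$ such that*

$$\mathbb E\Big(\mathbb I_{\mathscr E}\sum_{k\notin S}|\widehat\beta_k^*|\Big)\le\frac{Cs}{L},$$

*where $C$ depends only on $c_0$, $a_1$ and $a_2$. Hence the expected number of zero coefficients selected by Zcut is at most $Cs/(Lz_{\alpha/2})+2Ke^{-n/8}$.*

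COROLLARY 1. *Assume* (D1), *$K<n$ and $1\le k_0\le K/8$. For each $0<\delta<1/2$ there is a constant $C_\delta$, depending only on $\delta$, $a_1$ and $a_2$, such that*

$$\mathscr R_Z(\alpha)\le C_\delta\,\frac{k_0}{K}\,\mathscr R_O(\alpha)\qquad\text{for all }\alpha\in[\delta,1-\delta].$$

For sparse models in Gaussian designs, this answers both questions of Ishwaran and Rao. It also reflects the weakness of OLS-hard as a benchmark, since that rule makes at least $\alpha(K-k_0)$ mistakes on average. We therefore compare Zcut next with the best possible procedure.

**4. Minimax risk performance.** Two quantities determine the answer:

$$\kappa_K=\frac{\sqrt2\,sL^{3/2}}{n},\qquad h_K=\sqrt{\frac L2}\Big(\frac n{n^*}-1\Big).$$

The first measures the interference from omitted variables. The second measures the surplus of observations over $n^*$. We add one condition.

(D5) $\kappa_K\to\kappa\in[0,\infty]$ and $h_K\to h\in[-\infty,\infty]$, with $h\ne0$ if $\kappa>\sqrt{2\pi}$.

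4.1. *The limiting risk.* For finite $h$ and $\kappa$, let $m_*=m_*(h,\kappa)$ minimize

$$F(m)=hm+\frac\kappa2m(1-m)-\phi(\Phi^{-1}(m)),\qquad0\le m\le1.\tag{4}$$

If $h$ or $\kappa$ is infinite, put $m_*=0$ for $h>0$ and $m_*=1$ for $h<0$.

Lemma A.1 shows that the minimizer is unique under (D5). As a function of $h$, it is continuous when $\kappa\le\sqrt{2\pi}$ and jumps at zero when $\kappa>\sqrt{2\pi}$. The exclusion in (D5) is therefore necessary: sequences $h_K$ tending slowly to zero from opposite sides give different limits. Up to a change of variables, (4) is the zero temperature energy of a mean field ferromagnet in a Gaussian random field [Schneider and Pytte (1977)].

4.2. *Optimality of Zcut.* Define

$$\mathscr R^*=\inf_{\widehat S}\sup_{\boldsymbol\beta_0\in\Theta(s,a)}\mathbb E|\widehat S\triangle S|$$

under (D1) with i.i.d. $\mathrm N(0,\sigma_0^2)$ errors. The infimum is over all selectors, including those that know $s$, $a$ and $\sigma_0$.

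THEOREM 2. *Assume* (D1)–(D5). *Then:*

(a) $\mathscr R^*/s\to m_*(h,\kappa)$.

(b) *For each $0<\delta<1/2$,*

$$\limsup_{K\to\infty}\ \sup_{\alpha\in[\delta,1-\delta]}\ \sup_{\boldsymbol\beta_0\in\Theta(s,a)}\frac{\mathscr R_Z(\alpha)}{s}\le m_*(h,\kappa).$$

The nonzero coefficients may have arbitrary signs and arbitrarily unequal sizes. By Theorem 1, the whole limiting risk comes from missed signals.

4.3. *How large a sample?* If $\sqrt n\,a=\sqrt{2L}+b$ and $\kappa<\infty$, then $h=b-\kappa/2$, and $F'(m)=0$ is equation (2). This determines when a Gaussian design is as good as an orthogonal one.

COROLLARY 2. *Assume* (D3), *and let $\sqrt n\,a=\sqrt{2L}+b$ for a fixed real $b$. Then*

$$\mathscr R^*/s\to\Phi(-b)\quad\text{if and only if}\quad\frac{n}{s\log^{3/2}(K/s)}\to\infty.$$

For example, take $b=2$. The limiting risk is about $0.023$ at $\kappa=0$ and rises only to about $0.030$ as $\kappa$ increases to $4$. It then jumps to about $0.970$.

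REMARK 2. The independence of the covariates is used throughout. We do not treat correlated designs, and the fixed orthogonal design of Ishwaran and Rao is not a special case of (D1). Our results concern the exact posterior mean, and we make no claim about the cost of computing it.

**5. Bayes risk and all-or-nothing recovery.** The lower bound in Theorem 2 comes from the following problem. Let $S$ be uniform over the subsets of size $s$, let $\beta_{k,0}=a\sigma_0$ on $S$, and let the errors be i.i.d. $\mathrm N(0,\sigma_0^2)$. Put $\pi_k=\mathbb P\{k\in S\mid\mathbf X,\mathbf Y\}$. The smallest mean squared error for estimating the indicator vector of $S$ is

$$\mathrm{MMSE}=\mathbb E\sum_{k=1}^K\pi_k(1-\pi_k).$$

THEOREM 3. *Under* (D1), (D3) *and* (D5), *$\mathrm{MMSE}/s\to m_*(h,\kappa)$.*

By passing to subsequences, it follows from (D1) and (D3) alone that $\mathrm{MMSE}/s$ tends to one when $n\le(1-\delta)n^*$ and to zero when $n\ge(1+\delta)n^*$. The transition takes place within a relative distance $O(L^{-1/2})$ of $n^*$. On that finer scale it remains all-or-nothing exactly when $\kappa=\infty$.

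The proof avoids second moment calculations by using the planting trick of Achlioptas and Coja-Oghlan (2008). Mossel, Niles-Weed, Sohn, Sun and Zadik (2023) applied this device to all-or-nothing transitions for planted subgraphs. We apply it to all subsets of $S$ at once. The resulting loss is $O(s)$ in the exponent, while the effects that determine $m_*$ are of order $s\sqrt L$.

## APPENDIX: PROOFS

The positive constants $c$ and $C$ may change from line to line. We use four standard facts.

(F1) (Newton's theorem.) If $n\ge3$, $\mathbf r\in\mathbb R^n$ and $\mathbf V$ is spherically symmetric, then
$$\mathbb E\|\mathbf r-\mathbf V\|^{2-n}=\mathbb E\max(\|\mathbf r\|,\|\mathbf V\|)^{2-n}\le\|\mathbf r\|^{2-n}.$$

(F2) $\mathbb P\{|\chi_d^2-d|>2\sqrt{dx}+2x\}\le2e^{-x}$ [Laurent and Massart (2000), Lemma 1].

(F3) With probability at least $1-2e^{-x}$, all singular values of an $n\times d$ standard normal matrix, $d\le n$, are within $\sqrt d+\sqrt{2x}$ of $\sqrt n$ [Davidson and Szarek (2001), Theorem II.13].

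(F4) If $\mathbf P$ projects onto a uniformly random $d$-dimensional subspace of $\mathbb R^n$, $\|\mathbf v\|=1$ and $0<u<1$, then $\mathbb P\{\|\mathbf P\mathbf v\|^2\le ud/n\}\le(eu)^{d/2}$ [Dasgupta and Gupta (2003), Lemma 2.2].

PROOF OF THEOREM 1. Condition on $\boldsymbol\varepsilon$ and put $\sigma_\varepsilon^2=\|\boldsymbol\varepsilon\|^2/n$.

*Step 1: the scale estimator.* Taking $A=S$ and using (D4) gives $\widetilde\sigma^2\le e^{32/c_0}\sigma_\varepsilon^2$.

For a lower bound, let $|A|=j\le n/2$ and $p_j=j\log(eK/j)$. We have $\mathrm{RSS}(A)\ge\mathrm{RSS}(A\cup S)$. The latter is the squared length of the projection of $\boldsymbol\varepsilon$ onto a uniformly random subspace of dimension at least $n/4$. By (F4) with $u=\exp(-2-16p_j/n)$,

$$\mathbb P\{\mathrm{RSS}(A)\le u\|\boldsymbol\varepsilon\|^2/4\}\le e^{-n/8-2p_j}.$$

There are at most $e^{p_j}$ such sets, and $p_j\ge j$. Summing over $j$ shows that $\widetilde\sigma^2\ge\sigma_\varepsilon^2/(4e^2)$ on an event $\mathscr E$ of probability at least $1-2e^{-n/8}$.

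On $\mathscr E$, the estimator $\widehat\sigma$ belongs to a set of at most $C$ values determined by $\boldsymbol\varepsilon$, each within a constant factor of $\sigma_\varepsilon$. It therefore suffices to prove the bound, without $\mathbb I_{\mathscr E}$, when $\widehat\sigma$ is replaced by one such value $\varsigma$.

*Step 2: normalization.* Put

$$\mathbf W=\mathbf X/\sqrt n,\quad\boldsymbol\theta=\varsigma\boldsymbol\beta/\sigma_\varepsilon,\quad\boldsymbol\theta_0=\sqrt n\boldsymbol\beta_0/\sigma_\varepsilon,\quad\boldsymbol\eta=\boldsymbol\varepsilon/\sigma_\varepsilon,\quad\mathbf y=\mathbf W\boldsymbol\theta_0+\boldsymbol\eta.$$

After $\sigma^2$ is integrated out, the posterior is proportional to $\ell\,d\Pi$. Here $\ell(\boldsymbol\theta)=\|\mathbf y-\mathbf W\boldsymbol\theta\|^{2-n}$, and $\Pi$ is the prior of $(\boldsymbol\theta,w)$ with $\rho$ left unnormalized. The slab density $g$ of $\theta_k$ is a scaled Student density, so

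$$c(1+|x|)^{-\nu}\le g(x)\le C(1+|x|)^{-\nu},\qquad\nu=2a_1+1>2.\tag{5}$$

Let $\mathbb E_0$ denote expectation over the columns outside $S$, on which $\mathbf y$ does not depend. Let $\boldsymbol\theta_S$ be $\boldsymbol\theta$ with its coordinates outside $S$ set to zero. By (F1),

$$\mathbb E_0\,\ell(\boldsymbol\theta)\le\ell(\boldsymbol\theta_S).\tag{6}$$

Almost surely $\mathbf y$ is not in the span of the columns in $S$, so the right side is bounded. Thus the posterior and its mean exist almost surely.

*Step 3: the complexity parameter.* For $T\subseteq S$ define

$$I(T)=\int_{\mathbb R^T}\ell(\boldsymbol\theta)\prod_{k\in T}g(\theta_k)\,d\theta_k,\qquad Z(w)=\sum_{T\subseteq S}w^{|T|}(1-w)^{k_0-|T|}I(T).$$

Then $Z(uw)\le u^sZ(w)$ for $u\ge1$ and $uw<1$. Let $w_0=s/(KL)<1/8$, and note that $L\le\log(1/w_0)\le2L$.

On $[w_0/2,w_0]$ we have $\rho(w)\ge e^{-2s}$, $(1-w)^K\ge e^{-s}$ and $Z(w)\ge2^{-s}Z(w_0)$. Hence

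$$D_0:=\int_{\{\boldsymbol\theta=\boldsymbol\theta_S\}}\ell\,d\Pi=\int(1-w)^{K-k_0}Z(w)\rho(w)\,dw\ge e^{-5s}w_0Z(w_0).\tag{7}$$

The quantity $D_0$ does not involve the columns outside $S$. Also, $\sqrt w\log(1/w)$ increases on $(0,1/8)$, which gives

$$\rho(uw_0)\le e^{-s\sqrt u}\qquad\text{for }1\le u<1/(8w_0).\tag{8}$$

By (6)–(8), for a sufficiently large absolute constant $u_0$,

$$D_0^{-1}\,\mathbb E_0\int_{\{w>u_0w_0\}}w\ell\,d\Pi\le w_0\int_{u_0}^\infty\big(e^5u^2e^{-\sqrt u}\big)^s\,du\le w_0.\tag{9}$$

*Step 4: one zero coefficient.* Fix $k\notin S$ and let $D_k=\int_{\{\theta_k=0\}}\ell\,d\Pi$. This lies between $D_0$ and the posterior normalizing constant, and does not involve column $k$. By (F1) and (5), the average of $\int|\theta_k|\ell\,d\Pi$ over that column is at most

$$\int|x|g(x)\,dx\int_{\{\theta_k=0\}}\frac{w}{1-w}\,\ell\,d\Pi\le C\Big(u_0w_0D_k+\int_{\{\theta_k=0,\,w>u_0w_0\}}w\ell\,d\Pi\Big).$$

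Divide by $D_k$ and apply (9) to obtain $\mathbb E_0|\mathbb E(\theta_k\mid\mathbf y)|\le Cw_0$. Summing over $k$ gives $CKw_0=Cs/L$. The last assertion of the theorem follows from Markov's inequality. $\square$

PROOF OF COROLLARY 1. Apply Theorem 1 with $s=k_0$ and $c_0=1$, which is allowed because $n>K=se^L$. Since $Ke^{-K/8}$ is bounded, $\mathscr R_Z(\alpha)\le C_\delta k_0$.

For $k\notin S$, regress $\mathbf x_{(k)}$ and $\mathbf Y$ on the other columns. Given those columns and $\mathbf Y$, the first residual is standard normal in a space of dimension $n-K+1$. The second is a fixed, almost surely nonzero, vector in that space. Thus the $k$th statistic has a $t_{n-K}$ distribution. The map $u\mapsto\Phi(-z_{\alpha/2}\sqrt u)$ is convex, so by Jensen's inequality $k$ is selected with probability at least $\alpha$. Hence $\mathscr R_O(\alpha)\ge7\delta K/8$. $\square$

Three lemmas are needed for Theorems 2 and 3.

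LEMMA A.1. *Let $h$ and $\kappa$ be finite. Unless $h=0$ and $\kappa>\sqrt{2\pi}$, the minimizer of $F$ is unique and satisfies*

$$m_*=\Phi(\kappa(m_*-1/2)-h).$$

*It tends to $0$ as $h\to\infty$ and to $1$ as $h\to-\infty$. It is continuous in $h$ if $\kappa\le\sqrt{2\pi}$, and jumps at $h=0$ otherwise.*

PROOF. We have $F'(m)=h+\kappa(1/2-m)+\Phi^{-1}(m)$, so minimizers are interior and satisfy the stated equation. Also,

$$F(1-m)-F(m)=h(1-2m).$$

For $h>0$, minimizers therefore lie in $(0,1/2]$. On that interval $F'$ is strictly concave, starts at $-\infty$ and ends at $h$. It thus has exactly one zero, and that zero is at most $\Phi(-h)$. Negative $h$ is handled by the symmetry $m_*(-h,\kappa)=1-m_*(h,\kappa)$.

Finally, $F''$ is uniquely minimized at $1/2$, where it equals $\sqrt{2\pi}-\kappa$. If this is nonnegative, $F'$ is strictly increasing, which gives uniqueness and continuity for all $h$. Otherwise, for $h=0$, $F'$ has a zero $m_-<1/2$. Then $m_*<m_-$ for all $h>0$ and $m_*>1-m_-$ for all $h<0$. $\square$

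LEMMA A.2. *Assume* (D3) *and* (D5) *with $h$ finite, and put*

$$\Lambda(m)=\frac n2\log(1+msa^2)-msL.$$

*Then $\Lambda(m)=s\sqrt{2L}\,\{h_Km+J_K(m)\}$, where $J_K\ge0$ on $[0,1]$ and $J_K(0)=J_K(1)=0$. Moreover:*

(a) *If $\kappa<\infty$, then $J_K(m)\to\kappa m(1-m)/2$ uniformly and $na^2\sim2L$.*

(b) *If $\kappa=\infty$, then $J_K(m)\ge\omega_Km(1-m)$ for some $\omega_K\to\infty$.*

PROOF. Let $\lambda=\log(1+sa^2)$, so that $\lambda\sim2sL/n$. The identity holds with

$$J_K(m)=\frac{n\,f(\lambda)}{2s\sqrt{2L}},\qquad f(x)=\log(1-m+me^x)-mx.$$

Here $f(0)=f'(0)=0$, and $m(1-m)e^{-x}\le f''(x)\le m(1-m)e^x$ for $x\ge0$. Note that

$$\frac{n\lambda}{2s\sqrt{2L}}\sim\sqrt{L/2},\qquad\frac{n\lambda^2}{2s\sqrt{2L}}\sim\kappa_K.$$

If $\kappa<\infty$, then $\lambda\to0$ and (a) follows. For (b), use

$$f(\lambda)\ge m(1-m)(\lambda-1+e^{-\lambda})\ge m(1-m)\min(\lambda,\lambda^2)/3.\qquad\square$$

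LEMMA A.3. *Assume* (D3) *and* (D5) *with $h$ and $\kappa$ finite. Let $\xi_1,\dots,\xi_s$ be i.i.d. $\mathrm N(0,1)$. For $M\subseteq\{1,\dots,s\}$ and $m=|M|/s$, put*

$$\Gamma(M)=hm+\frac\kappa2m(1-m)+\frac1s\sum_{k\in M}\xi_k.$$

*Let $M_*$ index the $\lfloor m_*s\rfloor$ smallest $\xi_k$. On an event of probability tending to one, $\Gamma$ is uniformly bounded, and $\Gamma(M)\le\Gamma(M_*)+o(1)$ implies $|M|/s=m_*+o(1)$, uniformly in $M$.*

PROOF. Let $\Phi_s$ be the empirical distribution function of the $\xi_k$. The quantity

$$\int_0^1|\Phi_s^{-1}-\Phi^{-1}|=\int_{\mathbb R}|\Phi_s-\Phi|$$

has mean $O(s^{-1/2})$, so we may assume it is $o(1)$. Then $s^{-1}\sum|\xi_k|$ is bounded. The sum of the $ms$ smallest values, divided by $s$, is

$$\int_0^m\Phi_s^{-1}=-\phi(\Phi^{-1}(m))+o(1).$$

Hence $\Gamma(M)\ge F(m)-o(1)$ uniformly, while $\Gamma(M_*)=F(m_*)+o(1)$. The conclusion follows because $F$ is continuous with a unique minimizer. $\square$

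For union bounds we use $\psi(j)=j\log(es/j)+2\log s$, $0\le j\le s$. For $s\ge2$,

$$j+1\le\psi(j)\le3s,\qquad\sum_{j=0}^s\binom sje^{-\psi(j)}\le\frac{s+1}{s^2},\qquad\psi(j)=o(s)\text{ if }j=o(s).\tag{10}$$

We prove Theorem 3 first, since it supplies the lower bound in Theorem 2.

PROOF OF THEOREM 3. Take $\sigma_0=1$. Data for a smaller $a$ can be simulated by scaling $\mathbf Y$ and adding independent noise. Thus the MMSE, which is at most $s$, is nonincreasing in $a$. By Lemma A.1 it suffices to treat finite $h$.

Let $S'$ be a draw from the posterior, independent of $S$ given the data. Then $\mathrm{MMSE}=\mathbb E|S\setminus S'|$. We show that $|S\setminus S'|/s\to m_*$ in probability.

*Step 1: a bound on the posterior.* For $|A|\le s$, let $q(A)$ be the density at $\mathbf Y$ of

$$\mathrm N\Big(a\sum_{k\in A}\mathbf x_{(k)},\ \{1+(s-|A|)a^2\}\mathbf I\Big).$$

The posterior probability of a set $A$ of size $s$ is $q(A)/\mathcal Z$, where $\mathcal Z=\sum_{|A|=s}q(A)$. For $M\subseteq S$ put

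$$N(M)=\binom{K-s}{|M|}q(S\setminus M).$$

Averaging over the columns outside $S$ gives

$$\mathbb E_0\sum_{|A|=s,\ S\setminus A=M}q(A)=N(M).\tag{11}$$

Given $\mathbf X$, the pair $(S,\mathbf Y)$ has density $q(S)/\binom Ks$. Therefore

$$\mathbb E\sum_{T\subseteq S,\,|T|=j}\frac{q(T)}{\mathcal Z}=\binom Ks^{-1}\mathbb E\sum_{|T|=j}\int q(T)\,\frac{\sum_{A\supseteq T,\,|A|=s}q(A)}{\mathcal Z}\,d\mathbf Y\le\binom Kj\Big/\binom Ks.$$

Multiply by $\binom{K-s}{s-j}\le\binom{K-j}{s-j}$, use $\binom Kj\binom{K-j}{s-j}=\binom Ks\binom sj$, and sum over $j$. This gives

$$\mathbb E\sum_{M\subseteq S}N(M)/\mathcal Z\le2^s.\tag{12}$$

Apply Markov's inequality to (12), and to (11) for each of the $2^s$ sets $M$. With probability at least $1-2e^{-s}$,

$$\mathbb P\{S\setminus S'=M\mid\mathbf X,\mathbf Y,S\}\le(2e)^{2s}\frac{N(M)}{\max_{M'}N(M')}\qquad\text{for all }M\subseteq S.\tag{13}$$

*Step 2: the exponent.* Write $m=|M|/s$ and $r=|M|a^2$. Since $\log\binom{K-s}{|M|}=|M|L+O(s)$,

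$$\log\frac{N(\varnothing)}{N(M)}=\Lambda(m)+R(M)+O(s),$$

where

$$2R(M)=\frac{\|\boldsymbol\varepsilon+\sqrt r\,\mathbf V_M\|^2}{1+r}-\|\boldsymbol\varepsilon\|^2,\qquad\mathbf V_M=|M|^{-1/2}\sum_{k\in M}\mathbf x_{(k)},$$

and $R(\varnothing)=0$. Let $G(M)=\{\Lambda(m)+R(M)\}/(s\sqrt{2L})$. Summing (13) over $M$ shows that, with probability tending to one,

$$G(S\setminus S')\le\min_MG(M)+L^{-1/4}.\tag{14}$$

*Step 3: the case $\kappa<\infty$.* The variables $\xi_k=\boldsymbol\varepsilon^t\mathbf x_{(k)}/\|\boldsymbol\varepsilon\|$, $k\in S$, are i.i.d. $\mathrm N(0,1)$, and

$$2(1+r)R(M)=2a\|\boldsymbol\varepsilon\|\sum_{k\in M}\xi_k+r(\|\mathbf V_M\|^2-\|\boldsymbol\varepsilon\|^2).$$

By Lemma A.2(a), $a\|\boldsymbol\varepsilon\|=\sqrt{2L}(1+o_p(1))$ and $r=O(sL/n)=o(1)$. By (F2), a union bound and $n\ge csL^{3/2}$, the last term is $O_p(sL\sqrt{s/n})=O_p(sL^{1/4})$ uniformly in $M$. Thus $G=\Gamma+o_p(1)$ uniformly. The claim follows from (14) and Lemma A.3.

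*Step 4: the case $\kappa=\infty$.* The quadratic form $(x+\sqrt r\,v)^2/(1+r)-x^2$ has eigenvalues $\pm\sqrt{r/(1+r)}$. Hence $2R(M)$ is $\sqrt{r/(1+r)}$ times a difference of two $\chi_n^2$ variables. Also,

$$nr/(1+r)\le n\log(1+sa^2)=O(sL).$$

By (F2) and (10), with probability tending to one,

$$|R(M)|\le C\sqrt{sL\,\psi(\min\{|M|,s-|M|\})}\qquad\text{for all }M.$$

Consider any sequence of sets with $m\to m_\infty$. By Lemma A.2(b), $G(M)\to\infty$ if $0<m_\infty<1$. By (10), $\liminf G(M)\ge hm_\infty$ if $m_\infty\in\{0,1\}$. On the other hand, $G(\varnothing)=0$ and $G(S)\to h\ne0$. Thus (14) forces $|S\setminus S'|/s\to\mathbb I\{h<0\}=m_*$. $\square$

PROOF OF THEOREM 2. The prior of Section 5 is supported on $\Theta(s,a)$, so

$$\mathscr R^*\ge\mathbb E\sum_k\min(\pi_k,1-\pi_k)\ge\mathrm{MMSE}.\tag{15}$$

Part (a) therefore follows from Theorem 3 and part (b) for normal errors. We prove (b).

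*Step 1: reductions.* Take arbitrary sequences $\boldsymbol\beta_0\in\Theta(s,a)$ and $\alpha\in[\delta,1-\delta]$. Since $n/L\to\infty$, we have $Ke^{-n/8}=se^{L-n/8}=o(s)$. By Theorem 1, false selections contribute $o(s)$ to the risk. At most $s$ signals can be missed, so it suffices to show that their number is at most $m_*s+o_p(s)$.

This is trivial if $m_*=1$. The case $h=\infty$ follows from the case of finite $h$, because $\Theta(s,a)$ decreases with $a$. We may thus assume that $h$ is finite, and that $h>0$ if $\kappa=\infty$.

By (D2) and Chebyshev's inequality, $|\sigma_\varepsilon^2/\sigma_0^2-1|\le(nL)^{-1/4}$ with probability tending to one. Condition on any sequence of such error vectors, and replace $a$ by $a\sigma_0/\sigma_\varepsilon$. This changes $h_K$ by $O((L/n)^{1/4})=o(1)$. As in the proof of Theorem 1, whose notation we keep, replace $\widehat\sigma$ by one of boundedly many values $\varsigma$. After changing the signs of columns, we have for large $K$

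$$\theta_{k,0}\ge\sqrt n\,a\ge\sqrt L,\qquad k\in S,$$

because $na^2\ge(n/s)\log(1+sa^2)\sim2L$.

*Step 2: the design.* From now on $\boldsymbol\theta$ stands for $\boldsymbol\theta_S$, viewed in $\mathbb R^S$. Let $T$ be its support, $M=S\setminus T$, $m=|M|/s$ and $\boldsymbol\Delta=\boldsymbol\theta-\boldsymbol\theta_0$. Since $\|\boldsymbol\eta\|^2=n$, the vector $\boldsymbol\xi=\mathbf W_S^t\boldsymbol\eta$ is standard normal. Define

$$Q(\boldsymbol\theta)=\|\mathbf W_S\boldsymbol\Delta\|^2-2\boldsymbol\xi^t\boldsymbol\Delta,\qquad H(\boldsymbol\theta)=\frac{n-2}2\log\Big(1+\frac{Q(\boldsymbol\theta)}n\Big)-L|M|.$$

Then $\|\mathbf y-\mathbf W_S\boldsymbol\theta\|^2=n+Q(\boldsymbol\theta)$, and so

$$w_0^{|T|}\ell(\boldsymbol\theta)=n^{1-n/2}e^{-Lk_0}L^{-|T|}e^{-H(\boldsymbol\theta)}.\tag{16}$$

The vector $\boldsymbol\Delta$ lies in the span of $\boldsymbol\theta_0$ and $\mathbb R^T$, which has dimension at most $|T|+1$. Apply (F2) and (F3) on each of these subspaces with $x=\psi(|T|)$. By (10), with probability tending to one, for all $\boldsymbol\theta$,

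$$\big|\|\mathbf W_S\boldsymbol\Delta\|^2-\|\boldsymbol\Delta\|^2\big|\le C\sqrt{\frac{\psi(|T|)}n}\,\|\boldsymbol\Delta\|^2,\qquad|\boldsymbol\xi^t\boldsymbol\Delta|\le C\sqrt{\psi(|T|)}\,\|\boldsymbol\Delta\|.\tag{17}$$

We work on this event, which does not involve the columns outside $S$. Since $s/n\to0$, it implies

$$\|\mathbf W_S\|_{\rm op}\le C,\qquad\|\boldsymbol\xi\|^2\le Cs,\qquad Q(\boldsymbol\theta)\ge\|\boldsymbol\Delta\|^2/2-Cs\ge-n/2.\tag{18}$$

*Step 3: the posterior nearly minimizes $H$.* Let $\boldsymbol\theta^M$ be $\boldsymbol\theta_0$ with the coordinates in $M$ set to zero. For a constant $v_0\ge e$ to be chosen, put

$$\begin{aligned}
\mathscr B&=\{\boldsymbol\theta:\|\boldsymbol\Delta\|^2\le v_0sL\},\\
H_*&=\min\{H(\boldsymbol\theta^M):\boldsymbol\theta^M\in\mathscr B\},\\
\mathscr N&=\{\boldsymbol\theta\in\mathscr B:H(\boldsymbol\theta)\le H_*+sL^{1/4}\}.
\end{aligned}$$

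Note that $H_*\le H(\boldsymbol\theta_0)=0$. We claim that

$$\mathbb E_0\,\mathbb E\big(\|\boldsymbol\Delta\|_1\mathbb I\{\boldsymbol\theta\notin\mathscr N\}\mid\mathbf y\big)\to0.\tag{19}$$

Set $U=w_0n^{1-n/2}e^{-Lk_0}\prod_{k\in S}(1+\theta_{k,0})^{-\nu}$. To bound the posterior denominator, take $\boldsymbol\theta^M$ attaining $H_*$, and perturb each of its nonzero coordinates by at most $L^{-1/2}$. By (18), this changes $Q$, and hence $H$, by $O(s)$. Integrating over this cube, and using (5), (7) and (16), gives

$$D_0\ge U\exp(-H_*-Cs\log L).\tag{20}$$

For the numerator, first apply (6). By (8), the prior weight of each $T\subseteq S$ is at most

$$\int w^{|T|}\rho(w)\,dw\le w_0^{|T|+1}\Big(1+\int_1^\infty(ue^{-\sqrt u})^s\,du\Big)\le Cw_0^{|T|+1}.$$

Let $P=\prod_{k\in S}(1+|\Delta_k|)$. Since $1+\theta_{k,0}\le(1+|\theta_k|)(1+|\Delta_k|)$, (5) gives

$$\prod_{k\in T}g(\theta_k)\le C^sP^\nu\prod_{k\in S}(1+\theta_{k,0})^{-\nu}.$$

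Moreover, $\|\boldsymbol\Delta\|_1\le P\le(1+\|\boldsymbol\Delta\|/\sqrt s)^s$ and $\int_{\mathbb R^T}P^{-2}\le2^s$. Sum over $T$ and use (16) and (20). The left side of (19) is at most

$$\sup_{\boldsymbol\theta\notin\mathscr N}\exp\Big\{H_*-H(\boldsymbol\theta)+(\nu+3)s\log\big(1+\|\boldsymbol\Delta\|/\sqrt s\big)+Cs\log L\Big\}.$$

On $\mathscr B\setminus\mathscr N$ the exponent is at most $-sL^{1/4}+Cs\log L$, which tends to $-\infty$.

Outside $\mathscr B$, write $\|\boldsymbol\Delta\|^2=vsL$ with $v>v_0$. Then $Q\ge vsL/3$ by (18). Because $n\log(1+x/n)$ increases with $n$, (D4) gives

$$H(\boldsymbol\theta)\ge sL\Big\{\frac{c_0}4\log\Big(1+\frac v{3c_0}\Big)-1\Big\}\ge\frac{c_0}8\,sL\log v,$$

provided $v_0$ is large enough in terms of $c_0$. The exponent is then at most $-(c_0/8)sL\log v+Cs\log(vL)$, which is at most $-csL$ for large $K$. This proves (19).

*Step 4: near minimizers estimate the retained coefficients.* On $\mathscr B$, (17) and (D4) give

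$$Q(\boldsymbol\theta)=\|\boldsymbol\Delta\|^2+O\big(\sqrt{sL\,\psi(|T|)}\big)=\|\boldsymbol\Delta\|^2+O(s\sqrt L).\tag{21}$$

Also, $-1/2\le Q/n\le C$ on $\mathscr B$. In this range the derivative of $H$ with respect to $Q$ lies between two positive constants, and replacing $n-2$ by $n$ changes $H$ by $O(1)$.

If $\boldsymbol\theta\in\mathscr N$, then $\boldsymbol\theta^M\in\mathscr B$, so $H(\boldsymbol\theta)\le H(\boldsymbol\theta^M)+sL^{1/4}$. Hence $Q(\boldsymbol\theta)\le Q(\boldsymbol\theta^M)+CsL^{1/4}$, and (21) yields $\|\boldsymbol\Delta_T\|^2=O(s\sqrt L)$. Thus

$$\|\boldsymbol\Delta_T\|_1=O(sL^{1/4})\qquad\text{uniformly on }\mathscr N.\tag{22}$$

*Step 5: near minimizers omit few coefficients.* We find a set $M_*$, not depending on $\boldsymbol\theta$, such that

$$|M_*|\le m_*s,\qquad|M\setminus M_*|=o(s)\quad\text{uniformly on }\mathscr N.\tag{23}$$

Suppose first that $\kappa=\infty$, so that $h>0$. Take $M_*=\varnothing$. Since $\|\boldsymbol\Delta\|^2\ge|M|na^2$, (21) gives

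$$H(\boldsymbol\theta)\ge\Lambda(m)-C\sqrt{sL\,\psi(|T|)},\qquad|T|\le(1-m)s.$$

Suppose $m\to m_\infty>0$ along a sequence of points of $\mathscr N$. By Lemma A.2(b) and (10), $H/(s\sqrt{2L})$ tends to infinity if $m_\infty<1$, and has lower limit at least $h$ if $m_\infty=1$. Both contradict $H\le sL^{1/4}$. This proves (23) in this case.

Now suppose $\kappa<\infty$, so that $n\ge csL^{3/2}$. If $k_0<s$, append $s-k_0$ independent standard normal coordinates to $\boldsymbol\xi$. Take $\Gamma$ and $M_*$ from Lemma A.3, and work also on the event of that lemma. On $\mathscr B$, (17) now gives

$$Q(\boldsymbol\theta)=\|\boldsymbol\Delta\|^2-2\boldsymbol\xi^t\boldsymbol\Delta+O(sL^{1/4}).\tag{24}$$

Since $\|\boldsymbol\Delta_T\|^2-2\boldsymbol\xi_T^t\boldsymbol\Delta_T\ge-\|\boldsymbol\xi\|^2\ge-Cs$, every $\boldsymbol\theta\in\mathscr N$ satisfies

$$H(\boldsymbol\theta^M)\le H_*+CsL^{1/4}.\tag{25}$$

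For any $M$ with $\boldsymbol\theta^M\in\mathscr B$, let $x_M=\sum_{k\in M}(\theta_{k,0}^2-na^2)$, a sum of nonnegative terms. We have $\sum_{k\in M}(\theta_{k,0}-\sqrt n\,a)^2\le x_M$. By (24) and the Cauchy–Schwarz inequality,

$$Q(\boldsymbol\theta^M)=|M|na^2+x_M+2\sqrt n\,a\sum_{k\in M}\xi_k+O(\sqrt{sx_M}+sL^{1/4}).$$

Here $\sqrt{sx_M}\le x_ML^{-1/4}+sL^{1/4}$. Both $Q(\boldsymbol\theta^M)$ and $|M|na^2$ are $O(sL)=o(n)$, and between them $q\mapsto(n/2)\log(1+q/n)$ has derivative $1/2+o(1)$. The mean value theorem and Lemma A.2(a) give, uniformly,

$$H(\boldsymbol\theta^M)=s\sqrt{2L}\,\{\Gamma(M)+o(1)\}+(1/2+o(1))\,x_M.\tag{26}$$

Let $\boldsymbol\theta\in\mathscr N$. Since $\Gamma$ is bounded and $H_*\le0$, (25) and (26) imply $x_M=O(s\sqrt L)$. Apply (26) also to $M\cap M_*$. Because $x_{M\cap M_*}\le x_M$ and $H_*\le H(\boldsymbol\theta^{M\cap M_*})$, we obtain

$$\Gamma(M)\le\Gamma(M\cap M_*)+o(1).$$

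The function $\Gamma$ is an additive set function plus a concave function of cardinality. Therefore

$$\Gamma(M\cup M_*)\le\Gamma(M_*)+\Gamma(M)-\Gamma(M\cap M_*)\le\Gamma(M_*)+o(1).$$

Lemma A.3 gives $|M\cup M_*|=m_*s+o(s)$, which proves (23).

*Step 6: the posterior mean.* Consider

$$\sum_{k\in S\setminus M_*}(\sqrt L-\theta_k)_+.$$

Since $\theta_{k,0}\ge\sqrt L$, this sum never exceeds $\|\boldsymbol\Delta\|_1$. On $\mathscr N$ it is at most $\sqrt L\,|M\setminus M_*|+\|\boldsymbol\Delta_T\|_1$, which is $o(s\sqrt L)$ by (22) and (23). By (19) and Jensen's inequality,

$$\sum_{k\in S\setminus M_*}\big(\sqrt L-\mathbb E(\theta_k\mid\mathbf y)\big)_+=o_p(s\sqrt L).$$

Thus all but $o_p(s)$ indices in $S\setminus M_*$ have $\mathbb E(\theta_k\mid\mathbf y)\ge\sqrt L/2$. For these indices $|\widehat\beta_k^*|\ge c\sqrt L$, which exceeds $z_{\delta/2}$ for large $K$. Zcut therefore misses at most $m_*s+o_p(s)$ signals. $\square$

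PROOF OF COROLLARY 2. Pass to a subsequence along which $\kappa_K\to\kappa$. With $x=sa^2\sim2sL/n$,

$$h_K=b+o(1)-\frac{n\{x-\log(1+x)\}}{2s\sqrt{2L}}.$$

If $\kappa<\infty$, then $x\to0$, (D4) holds and $h=b-\kappa/2$. For $\kappa=0$, Theorem 2 gives the limit $\Phi(-b)$.

For $0<\kappa<\infty$, Theorem 2 and the monotonicity of $\mathscr R^*$ in $a$ give

$$\liminf\mathscr R^*/s\ge\lim_{h'\downarrow h}m_*(h',\kappa).$$

By Lemma A.1 the right side solves (2), and so it exceeds $\Phi(-b)$.

If $\kappa=\infty$, the bound $x-\log(1+x)\ge\min(x,x^2)/4$ shows that $h=-\infty$. Then (15) and Theorem 3 give $\liminf\mathscr R^*/s\ge1>\Phi(-b)$. $\square$

## REFERENCES

Abraham, K., Castillo, I. and Roquain, E. (2024). Sharp multiple testing boundary for sparse sequences. *Ann. Statist.* **52**. arXiv:2109.13601.

Achlioptas, D. and Coja-Oghlan, A. (2008). Algorithmic barriers from phase transitions. In *Proc. 49th IEEE Symposium on Foundations of Computer Science* 793–802.

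Baraud, Y., Giraud, C. and Huet, S. (2009). Gaussian model selection with an unknown variance. *Ann. Statist.* **37** 630–672.

Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. *Ann. Statist.* **46** 1837–1875.

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. *Ann. Statist.* **43** 1986–2018.

Castillo, I. and van der Vaart, A. (2012). Needles and straw in a haystack: Posterior concentration for possibly sparse sequences. *Ann. Statist.* **40** 2069–2101.

Dasgupta, S. and Gupta, A. (2003). An elementary proof of a theorem of Johnson and Lindenstrauss. *Random Structures Algorithms* **22** 60–65.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366. North-Holland, Amsterdam.

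Gamarnik, D. and Zadik, I. (2022). Sparse high-dimensional linear regression. Estimating squared error and a phase transition. *Ann. Statist.* **50** 880–903. Earlier version: arXiv:1701.04455.

Ishwaran, H. and Rao, J. S. (2005). Spike and slab variable selection: Frequentist and Bayesian strategies. *Ann. Statist.* **33** 730–773.

Jin, J., Zhang, C.-H. and Zhang, Q. (2014). Optimality of graphlet screening in high dimensional variable selection. *J. Mach. Learn. Res.* **15** 2723–2772.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* **28** 1302–1338.

Luneau, C., Macris, N. and Barbier, J. (2020). Information theoretic limits of learning a sparse rule. In *Advances in Neural Information Processing Systems* **33**.

Mitchell, T. J. and Beauchamp, J. J. (1988). Bayesian variable selection in linear regression. *J. Amer. Statist. Assoc.* **83** 1023–1036.

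Mossel, E., Niles-Weed, J., Sohn, Y., Sun, N. and Zadik, I. (2023). Sharp thresholds in inference of planted subgraphs. arXiv:2302.14830.

Narisetty, N. N. and He, X. (2014). Bayesian variable selection with shrinking and diffusing priors. *Ann. Statist.* **42** 789–817.

Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. *IEEE Trans. Inform. Theory* **66** 2517–2532.

Reeves, G. and Pfister, H. D. (2019). The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inform. Theory* **65** 2252–2283.

Reeves, G., Xu, J. and Zadik, I. (2021). The all-or-nothing phenomenon in sparse linear regression. *Math. Stat. Learn.* **3**. arXiv:1903.05046.

Roy, S., Tewari, A. and Zhu, Z. (2022). High-dimensional variable selection with heterogeneous signals: A precise asymptotic perspective. arXiv:2201.01508.

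Schneider, T. and Pytte, E. (1977). Random-field instability of the ferromagnetic state. *Phys. Rev. B* **15** 1519–1522.

Truong, L. V. (2023). Fundamental limits and algorithms for sparse linear regression with sublinear sparsity. *J. Mach. Learn. Res.* **24** (64) 1–49.
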